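\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}

\begin{document}

\title{Counting nodal points with given direction by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudnick and Wigman bounded the number of points at which the nodal line of a toral eigenfunction has a prescribed normal. We give a short, self-contained proof of their theorem by a single dimension count, which also lowers the bound from $2E/\pi^2$ to $E/(2\pi)$. We also give a short computation of the expected number of such points for arithmetic random waves.
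\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nodal directions}

Let $f\not\equiv0$ be a real Laplace eigenfunction on the torus $\Tb^2=\R^2/\Z^2$, so that $-\Delta f=Ef$ with $E=4\pi^2n>0$. A zero of $f$ is \emph{singular} if $\nabla f$ vanishes there. Fix a direction $\zeta\in S^1$ and a unit vector $\xi$ orthogonal to it. Rudnick and Wigman \cite{RW} introduced the set
\[
\Ac_\zeta(f)=\{x\in\Tb^2:\ f(x)=\partial_\xi f(x)=0\}
\]
and the number $N_\zeta(f)$ of its nonsingular points. These are the points of the nodal line at which the unit normal is $\pm\zeta$.

The mean number of such points on the contours of a planar Gaussian field was considered by Swerling \cite{Swerling}. Following \cite{RW}, Eswarathasan \cite{Es} treated random spherical harmonics, and Eswarathasan and Wigman \cite{EW} studied how the tangencies are distributed among nodal components. The purpose of this note is to simplify the proofs of the two theorems of \cite{RW}, chiefly that of the deterministic one.

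\subsection{A deterministic upper bound}

A closed geodesic orthogonal to $\zeta$ on which $f$ vanishes lies entirely in $\Ac_\zeta(f)$, and may make $N_\zeta(f)$ infinite. The theorem says that nothing else can do so.

\begin{notation}
We call $\zeta$ \emph{rational} if it is parallel to a primitive vector $(k_1,k_2)\in\Z^2$, and then its \emph{height} is $h(\zeta)=\max(|k_1|,|k_2|)$. In that case $\xi$ is rational too, with the same height.
\end{notation}

\begin{theorem}\label{thm:bound}
Let $f$ be a toral eigenfunction with eigenvalue $E>0$, and let $\zeta\in S^1$.
\begin{enumerate}
\item For rational $\zeta$, the function $f$ vanishes on at most
\[
\frac{\sqrt E}{\pi h(\zeta)}
\]
closed geodesics orthogonal to $\zeta$. Outside these geodesics, $\Ac_\zeta(f)$ has at most $E/(2\pi)$ nonsingular points.
\item For irrational $\zeta$, the set $\Ac_\zeta(f)$ has at most $E/(2\pi)$ nonsingular points.
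\item Consequently, whenever $\Ac_\zeta(f)$ contains no closed geodesic,
\[
N_\zeta(f)\le \frac{E}{2\pi}.
\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{RW}, with $E/(2\pi)$ in place of the larger $2E/\pi^2$. The constant cannot be taken below $1/\pi^2$, since $2\cos(2\pi mx_1)+\cos(2\pi mx_2)$ has $N_{(1,0)}=4m^2=E/\pi^2$. Our proof applies to every nonzero real trigonometric polynomial with frequencies of length at most $\sqrt E/(2\pi)$.

The argument of \cite{RW} turns $f$ and $\partial_\xi f$ into polynomials on $\C^2$, removes their greatest common divisor, and applies B\'ezout's theorem. It then classifies the irreducible factors of that divisor. We stay on the real torus and need none of these steps. Given $m$ of the points to be counted, we choose for each of them, say $s$, a trigonometric polynomial $u_s$ that vanishes at all the others but not at $s$. The products $f^i(\partial_\xi f)^ju_s$ turn out to be linearly independent, and counting the available frequencies gives $m\le2\pi n$.

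Bounding intersection numbers by the growth of dimensions is a classical idea. It underlies the Hilbert function proof of B\'ezout's theorem (see \cite{Guth} for a version in the plane, based on unique factorization) and Khovanskii's approach \cite{Kh} to Kouchnirenko's theorem \cite{Ko}. The closest argument we know is Wooley's \cite{Wooley}; see also \cite{BSVX}. He counts products of powers of the given polynomials and of one coordinate to obtain an algebraic relation, and then uses a perturbation and Hensel lifting to bound the number of zeros with nonzero Jacobian. Proving independence directly avoids the last two steps. It also covers zeros with vanishing Jacobian, which occur here at inflection points of the nodal line. The number $2\pi n$, twice the area of the disc of frequencies, is the one that Kouchnirenko's theorem gives for isolated complex zeros; compare the degree of the logarithmic Gauss map \cite[Proposition 2.1]{MO}. None of these results is used below.

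\subsection{Expected number for arithmetic random waves}

Write $e(t)=e^{2\pi it}$ and $\Ec_n=\{\lambda\in\Z^2:\|\lambda\|^2=n\}$, and suppose that $\Ec_n$ is nonempty. The arithmetic random wave \cite{ORW} is
\begin{equation}\label{eq:arw}
f(x)=\frac1{\sqrt{\#\Ec_n}}\sum_{\lambda\in\Ec_n}c_\lambda e(\langle\lambda,x\rangle),
\end{equation}
where the $c_\lambda$ are standard complex Gaussians, independent apart from the relations $c_{-\lambda}=\overline{c_\lambda}$. Identify $\R^2$ with $\C$, let $\mu_n$ be the uniform probability measure on $\Ec_n/\sqrt n\subset S^1$, and put $\widehat{\mu_n}(4)=\int z^4\,d\mu_n(z)$. This number is real, as $\Ec_n$ is invariant under conjugation.

\begin{theorem}\label{thm:mean}
If $f$ is given by \eqref{eq:arw} and $\zeta=e^{i\theta}$, then
\begin{equation}\label{eq:mean}
\E[N_\zeta(f)]=\sqrt2\,n\,\bigl(1+\widehat{\mu_n}(4)\cos4\theta\bigr)^{1/2}.
\end{equation}
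\end{theorem}

This is \cite[Theorem 1.3]{RW} with a corrected constant. The arXiv version of that paper has $1/\sqrt2$ instead of $\sqrt2$, because a factor $2$ is dropped when $\E|Y_1|$ is evaluated in the proof of its Proposition 3.2.\footnote{All our references to \cite{RW} are to the arXiv version; we have not compared it with the journal version.} By the symmetry $f\mapsto-f$, the value stated there is the mean number of nodal points with $\nabla f/\|\nabla f\|=+\zeta$.

The constant can be checked by hand for $n=1$ and $\zeta=(1,0)$. Here
\[
f(x)=a\cos2\pi(x_1-p)+b\cos2\pi(x_2-q),
\]
with $a,b>0$ independent and having the same continuous law. We have $N_\zeta(f)=4$ if $a>b$ and $N_\zeta(f)=0$ if $a<b$. The mean is $2$, in agreement with \eqref{eq:mean}.

Like \cite{RW}, we derive Theorem \ref{thm:mean} from the Kac--Rice formula. The simplification is that in the frame $(\xi,\zeta)$ only four random variables are needed, and they are independent.

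\section{Deterministic upper bound: proof of Theorem \ref{thm:bound}}

\subsection{Trigonometric polynomials}

Let $\Pc_R$ be the complex span of the functions $e(\langle\lambda,x\rangle)$ with $\lambda\in\Z^2$ and $\|\lambda\|\le R$. Then $\Pc_R\cdot\Pc_{R'}\subseteq\Pc_{R+R'}$. The unit squares centred at these $\lambda$ fit in a disc of radius $R+1$, so
\begin{equation}\label{eq:dim}
\dim\Pc_R\le\pi(R+1)^2.
\end{equation}
A trigonometric polynomial is real analytic. Hence it is nonzero on a dense set, unless it vanishes identically.

\subsection{Two lemmas}

\begin{lemma}\label{lem:points}
Let $f,g\in\Pc_R$ with $f\not\equiv0$, and put
\[
Z=\{x\in\Tb^2:\ f(x)=0,\ g(x)\ne0\}.
\]
Then $g$ has at most $2\pi R^2$ zeros in the closure $\overline Z$.
\end{lemma}

\begin{proof}
Let $S$ be a set of $m$ zeros of $g$ in $\overline Z$. For $s\in S$ define
\[
u_s(x)=\prod_{p\in S\setminus\{s\}}\bigl(2-\cos2\pi(x_1-p_1)-\cos2\pi(x_2-p_2)\bigr).
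\]
This function belongs to $\Pc_m$, and $s$ is the only point of $S$ at which it is nonzero. We claim that the functions
\begin{equation}\label{eq:products}
f^ig^ju_s\qquad(i,j\ge0,\ s\in S)
\end{equation}
are linearly independent.

Suppose that $\sum c_{i,j,s}f^ig^ju_s=0$ is a nontrivial finite relation. Choose a coefficient $c_{a,b,p}\ne0$ with $a$ as small as possible, and then with $b$ as small as possible. We may cancel $f^a$ from the relation, by continuity, since $f\neq0$ on a dense set. Now restrict to $Z$. The terms with $i>a$ disappear, and we may cancel $g^b$, which leaves
\[
\sum_{j\ge b}\sum_{s\in S}c_{a,j,s}\,g(x)^{j-b}u_s(x)=0\qquad(x\in Z).
\]
Let $x\to p$ within $Z$. Since $g(p)=0$, and $u_s(p)=0$ for $s\ne p$, we obtain $c_{a,b,p}u_p(p)=0$. This contradiction proves the claim.

The functions \eqref{eq:products} with $i+j\le k$ all lie in $\Pc_{kR+m}$. By \eqref{eq:dim},
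\[
m\cdot\frac{(k+1)(k+2)}2\le\pi(kR+m+1)^2.
\]
Dividing by $k^2$ and letting $k\to\infty$ gives $m\le2\pi R^2$.
\end{proof}

By a \emph{$\xi$-line} we mean a subset of $\Tb^2$ of the form $\{x+t\xi:t\in\R\}$. For rational $\xi$, these are exactly the closed geodesics orthogonal to $\zeta$.

\begin{lemma}\label{lem:lines}
A nonzero $f\in\Pc_R$ vanishes on no $\xi$-line if $\xi$ is irrational, and on at most $2R/h(\xi)$ of them if $\xi$ is rational.
\end{lemma}

\begin{proof}
An irrational line is dense in $\Tb^2$, which settles the first case. In the second, let $(k_1,k_2)$ be a primitive vector parallel to $\xi$; by symmetry we may assume that $|k_1|=h(\xi)$. Choose a circle $\{x_1=c\}$ on which $f$ is not identically zero. On this circle $f$ is a trigonometric polynomial in $x_2$ of degree at most $R$, so it has at most $2R$ zeros. Each $\xi$-line is traced exactly once by $x+t(k_1,k_2)$, $0\le t<1$, and so meets the circle in $|k_1|$ points. Distinct $\xi$-lines are disjoint, and the bound follows.
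\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}

\begin{proof}
Put $g=\partial_\xi f$ and $R=\sqrt E/(2\pi)$, so that $f,g\in\Pc_R$. Let $Z$ be as in Lemma \ref{lem:points}. By that lemma, at most $2\pi R^2=E/(2\pi)$ points of $\Ac_\zeta(f)$ lie in $\overline Z$.

Let $s$ be a nonsingular point of $\Ac_\zeta(f)$ outside $\overline Z$. Then $\partial_\zeta f(s)\ne0$, so the implicit function theorem gives a smooth function $\varphi$ with $\varphi(0)=0$ and
\[
f\bigl(s+t\xi+\varphi(t)\zeta\bigr)=0
\]
for small $t$. Differentiating, we get $g+\varphi'\,\partial_\zeta f=0$ along this arc. Near $s$ the arc avoids $Z$, so $g=0$ on it, and therefore $\varphi\equiv0$ near $0$. Thus the analytic function $t\mapsto f(s+t\xi)$ vanishes for small $t$, hence for all $t$. In other words, $s$ lies on a $\xi$-line on which $f$ vanishes.

By Lemma \ref{lem:lines}, there is no such line when $\zeta$ is irrational, and there are at most $2R/h(\zeta)=\sqrt E/(\pi h(\zeta))$ of them when $\zeta$ is rational. This proves (1) and (2). These lines are closed geodesics contained in $\Ac_\zeta(f)$, so (3) follows.
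\end{proof}

\section{Expected number for arithmetic random waves: proof of Theorem \ref{thm:mean}}

We use the Kac--Rice formula in the following form \cite[Theorem 6.2]{AW}. Let $G:\R^2\to\R^2$ be a Gaussian field with $C^1$ paths and Jacobian determinant $J$. Assume that each $G(x)$ has a nondegenerate law, with density $p_x$, and that almost surely $G$ and $J$ have no common zero. Then for every Borel set $B$,
\begin{equation}\label{eq:KR}
\E\bigl[\#\{x\in B:G(x)=0\}\bigr]=\int_Bp_x(0)\,\E\bigl[|J(x)|\ \big|\ G(x)=0\bigr]\,dx.
\end{equation}
Subscripts $\xi$ and $\zeta$ will denote directional derivatives, and we set
\[
W=f_{\xi\xi}+\tfrac E2f,\qquad \kappa=1+\widehat{\mu_n}(4)\cos4\theta.
\]
The only computation is the following lemma, proved in \S\ref{sec:cov}.

\begin{lemma}\label{lem:cov}
At each point, $f$, $f_\xi$, $f_\zeta$ and $W$ are independent centred Gaussians, with respective variances $1$, $E/2$, $E/2$ and $\kappa E^2/8$.
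\end{lemma}

\subsection{Proof of Theorem \ref{thm:mean}}

\begin{proof}
Take $G=G_f=(f,f_\xi)$. By Lemma \ref{lem:cov}, $G(x)$ is nondegenerate and $p_x(0)=1/(2\pi\sqrt{E/2})$. In the frame $(\xi,\zeta)$ the Jacobian is $f_\xi f_{\xi\zeta}-f_\zeta f_{\xi\xi}$, so
\begin{equation}\label{eq:J}
|J|=|f_\zeta W|\quad\text{wherever }G=0.
\end{equation}

We check that $G$ and $J$ almost surely have no common zero. Let $V$ be the real eigenspace; the law of $f$ has a density on $V$. For each $x$, nondegeneracy means that the linear map $f\mapsto G_f(x)$ sends $V$ onto $\R^2$. Hence
\[
M=\{(f,x)\in V\times\Tb^2:\ G_f(x)=0\}
\]
is a smooth manifold of dimension $\dim V$. If $(f,x)\in M$ and $dG_f(x)v=0$ for some $v\ne0$, then $(0,v)$ is tangent to $M$, so $f$ is a critical value of the projection $M\to V$. By Sard's theorem, such $f$ form a null set.

In particular, by \eqref{eq:J}, almost surely $f_\zeta\ne0$ at every zero of $G$, so that $N_\zeta(f)$ is the number of these zeros on $\Tb^2$. Apply \eqref{eq:KR} with $B=[0,1)^2$. Using \eqref{eq:J}, Lemma \ref{lem:cov}, and the identity $\E|X|=\sigma\sqrt{2/\pi}$ for a centred Gaussian of variance $\sigma^2\ge0$, we find
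\[
\E[N_\zeta(f)]=\frac{\E|f_\zeta|\cdot\E|W|}{2\pi\sqrt{E/2}}
=\frac1{2\pi}\cdot\frac2\pi\cdot\frac{E\sqrt\kappa}{\sqrt8}=\sqrt2\,n\sqrt\kappa.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:cov}}\label{sec:cov}

\begin{proof}
We may take $\xi=i\zeta$. Write $\lambda=\sqrt n\,e^{i(\theta+\psi)}$. The four variables are obtained from \eqref{eq:arw} by multiplying the term of frequency $\lambda$ by
\[
1,\qquad i\sqrt E\sin\psi,\qquad i\sqrt E\cos\psi,\qquad \tfrac E2-E\sin^2\psi=\tfrac E2\cos2\psi,
\]
respectively. They are centred and jointly Gaussian, and the covariance of two of them, with multipliers $\alpha$ and $\beta$, is $\int\alpha\bar\beta\,d\mu_n$.

Since $\mu_n$ is invariant under rotation by $\pi/2$, we have $\int e^{ik\psi}\,d\mu_n=0$ unless $4\mid k$. A product of two different multipliers involves only $k=\pm1,\pm2,\pm3$, so the variables are independent. The variances follow from
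\[
\int\sin^2\psi\,d\mu_n=\int\cos^2\psi\,d\mu_n=\frac12,\qquad
\int\cos^22\psi\,d\mu_n=\frac12+\frac12\int\cos4\psi\,d\mu_n=\frac\kappa2.\qedhere
\]
\end{proof}

\end{document}
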